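\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\I}{Im}
\DeclareMathOperator{\R}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ct}[1]{{\bf(\ref{#1})}}

\title{\Large\bf A SHORT SOLUTION OF THE RIEMANN--HILBERT PROBLEM
FOR AN IMPEDANCE RIGHT-ANGLED CONCAVE WEDGE AT OBLIQUE INCIDENCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric vector Riemann--Hilbert problem (RHP) that governs skew-incidence diffraction in an anisotropic impedance right-angled concave wedge is considered. A short proof is given of Antipov's theorem that this problem is solvable in closed form and has $\kappa+3$ free constants, where $2\kappa$ is the index of the determinant of its coefficient. The symmetry is used at the outset to fold the real axis, and the problem becomes a single scalar RHP on a torus. Its general solution is written in Weierstrass functions, with no matrix factorization and no Jacobi inversion problem to solve. The number of constants is shown to remain $\kappa+3$ when the Riemann surface degenerates.
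\end{abstract}

\section{Introduction}

A plane electromagnetic wave that meets the edge of an impedance wedge obliquely gives rise to two Helmholtz equations coupled through the boundary conditions. At normal incidence the equations separate, and the solution is due to Maliuzhinets \ct{mal}. At oblique incidence a reduction to his scalar equations is known for special impedances \ct{ber}, \ct{lya}. Concave wedges with anisotropic faces have been treated by a perturbation method when the angle is right \ct{man}, and by a numerical Wiener--Hopf method when it is arbitrary \ct{lom}.

Antipov \ct{ant} reduced the problem for a right-angled concave wedge to two symmetric order-2 vector RHPs. His main result is their closed-form solution, summarized in his Theorem 5.1: each problem is solvable and has $\kappa+3$ free constants, where $\kappa\in\{-1,0,1\}$ is determined by the zeros of a quadratic polynomial. His proof first factorizes the matrix coefficient on a Riemann surface of genus 3 and removes an essential singularity by solving a Jacobi inversion problem. It then solves the RHP without the symmetry condition, imposes that condition by recurrences for up to fourteen coefficients in six cases, and finally cancels the auxiliary poles.

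The aim of this paper is to obtain both the closed form and the number of constants without these steps. Section 2 states the RHPs and writes their coefficient $G$ through two linear matrices. In section 3 a transposition argument gives a polynomial matrix $Q$ such that $Q(\eta)G(\eta)=G(\eta)Q(-\eta)$.

In section 4 we project the unknown vector on an eigenvector of $Q$ and take $\eta^2$ as the variable. The vector problem, with its symmetry condition, is then equivalent to one scalar RHP on a torus. Its solutions are the products of one explicit function and the elliptic functions with a single prescribed pole of order at most $\kappa+3$. This completes the proof under the assumption made in \ct{ant}, that the surface has eight distinct nonreal branch points.

Section 5 proves that the number of constants is $\kappa+3$ without that assumption. It is needed only for the parameters that the genus-3 construction does not cover.

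Several ingredients are not new. The formulation, the branch polynomial and the observation that its evenness leads to elliptic functions are from \ct{ant}. Diagonalization of a vector RHP on a Riemann surface goes back to \ct{moi} and \ct{antsil}. Relations of the same type as the one between $G$ and $Q$ are the basis of \ct{css} and, in genus 1, of \ct{cm}. The solution of a scalar RHP on a torus by the Weierstrass kernel is classical (see the survey \ct{zve}). Section 5 uses Ehrhardt's antisymmetric factorization \ct{ehr}, and its first step is the degree argument known for co-Higgs bundles on the sphere \ct{ray}.

\section{Formulation: vector RHPs for a right-angled concave wedge}

Let $\beta\in(0,\pi)$ and $\theta_0\in(0,\pi/2)$ be the angles of incidence, and let $k$, $\I k>0$, be the wave number. Put
\[
c=\cos\beta,\quad s=\sin\beta,\quad k_0=ks,\quad
\eta_0=k_0\sin\theta_0,\quad \hat\eta_0=k_0\cos\theta_0,\quad
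J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
The vector $\phi=(E_z,ZH_z)^T$ satisfies $\Delta\phi+k_0^2\phi=0$ for $x,y>0$, and
\[
\begin{aligned}
\phi_x-cJ\phi_y+i\diag\{\gamma_1^+,\gamma_4^+\}\phi&=0,\quad x=0,\\
\phi_y+cJ\phi_x+i\diag\{\gamma_1^-,\gamma_4^-\}\phi&=0,\quad y=0,
\end{aligned}
\]
where $\gamma_1^\pm,\gamma_4^\pm$ are complex impedance parameters.

Throughout, $\eta$ and $\xi$ are related by $\eta^2+\xi^2=k_0^2$. On the real axis $L$ we take the continuous branch with $\xi(0)=k_0$. It is even, and $\xi\sim i|\eta|$ at infinity. Introduce the matrices
\begin{equation}
P(\eta,\xi)=\begin{pmatrix}\xi+\gamma_1^+&-c\eta\\ c\eta&\xi+\gamma_4^+\end{pmatrix},\quad
N(\eta,\xi)=\begin{pmatrix}\eta-\gamma_1^-&-c\xi\\ c\xi&\eta-\gamma_4^-\end{pmatrix},\quad M=NP.
\label{PN}
\end{equation}
Then $\det N=\delta(\eta)$ and $\det P=\hat\delta(-\xi)$, where
\begin{equation}
\begin{aligned}
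\delta(\eta)&=(\eta-\gamma_1^-)(\eta-\gamma_4^-)+c^2(k_0^2-\eta^2)=s^2(\eta-\eta_1)(\eta-\eta_2),\\
\hat\delta(\eta)&=(\eta-\gamma_1^+)(\eta-\gamma_4^+)+c^2(k_0^2-\eta^2)=s^2(\eta-\hat\eta_1)(\eta-\hat\eta_2).
\end{aligned}
\label{delta}
\end{equation}

In this notation the functional equations of \ct{ant} for the transforms $\Phi(\eta)=\int_0^\infty e^{i\eta y}\phi(0,y)\,dy$ and $\hat\Phi(\xi)=\int_0^\infty e^{i\xi x}\phi(x,0)\,dx$ read
\[
P(\eta,\xi)\Phi(\eta)=N(-\eta,\xi)\hat\Phi(\xi).
\]
The matrices $N(\pm\eta,\xi)$ commute, so $M\Phi$ is even on $L$. This is the boundary condition of the following problem.

\medskip
{\sl RHP 1. Find a vector $\Phi(\eta)$ which is analytic in $\C^+=\{\I\eta>0\}$ apart from at most a simple pole at $\eta_0$, is H\"older-continuous up to $L$, vanishes at infinity, and satisfies
\begin{equation}
\Phi(\eta)=G(\eta)\Phi(-\eta),\quad \eta\in L,\qquad G(\eta)=M(\eta,\xi)^{-1}M(-\eta,\xi).
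\label{rhp}
\end{equation}}

This is RHP 1 of \ct{ant}, whose unknowns are $\Phi^\pm(\eta)=\Phi(\pm\eta)$. Indeed, multiplication of the matrices (\ref{PN}) shows that $M/(2\eta)$ is the matrix $A(\eta)$ of section 3.1 there, and the coefficient there is $-A(\eta)^{-1}A(-\eta)$. For this coefficient to be defined we assume that
\begin{equation}
\det M=\delta(\eta)\hat\delta(-\xi)\ne0,\quad \eta\in L.
\label{reg}
\end{equation}
The residue at $\eta_0$ is not prescribed. A nonzero solution regular at $\eta_0$ can be divided by a power of $\eta^2-\eta_0^2$ to give one with a simple pole.

RHP 2, for the vector $\hat\Phi$, is obtained by the substitutions $\gamma_j^+\leftrightarrow\gamma_j^-$, $\beta\to\pi-\beta$, $\eta_0\to\hat\eta_0$, which are also made in (\ref{reg}). They interchange $\delta$ and $\hat\delta$. It is therefore enough to study RHP 1.

\section{Analysis of the matrix $G(\eta)$}

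\subsection{Index}

Since $(\eta I+c\xi J)(\xi I+c\eta J)=s^2\eta\xi I+ck_0^2J$, we have $M=s^2\eta\xi I+O(\eta)$ at infinity. Hence $G$ is a smooth function of $\eta$ on $L$ and of $1/\eta$ at each end of $L$, and
\begin{equation}
G(0)=I,\quad G(\pm\infty)=-I,\quad G(\eta)G(-\eta)=I,\quad \det G(\eta)=\frac{\delta(-\eta)}{\delta(\eta)}.
\label{G}
\end{equation}

For a continuous function $F$ without zeros on $L$, let $[F]$ be the limit of the increment of $\arg F$ over $(-a,a)$ as $a\to\infty$. It is zero if $F$ is even. A zero of a polynomial contributes $\pi$ if it lies above $L$ and $-\pi$ if it lies below. Put $\kappa_j=1$ if $\I\eta_j<0$ and $\kappa_j=0$ if $\I\eta_j>0$, and define $\kappa$ by $2\kappa=[\det G]/2\pi$. As $[\det G]=-2[\delta]$, we obtain
\begin{equation}
[\delta]=-2\pi\kappa,\qquad \kappa=\kappa_1+\kappa_2-1\in\{-1,0,1\}.
\label{kappa}
\end{equation}

\subsection{An intertwining polynomial matrix}

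Let $\adj$ denote the adjugate, and put
\[
K=\adj P(\eta,-\xi)\,J\,\adj N(-\eta,\xi).
\]
Every $2\times2$ matrix $B$ satisfies $(\adj B)J=JB^T$ and $J\adj B=B^TJ$. Therefore
\begin{equation}
\begin{aligned}
KM&=JS, & S&=P(\eta,-\xi)^T\,V\,P(\eta,\xi),\\
MK&=\tilde SJ,\quad & \tilde S&=N(\eta,\xi)\,W\,N(-\eta,\xi)^T,
\end{aligned}
\label{KM}
\end{equation}
where $V=\adj N(-\eta,\xi)\,N(\eta,\xi)$ and $W=P(\eta,\xi)\adj P(\eta,-\xi)$. Explicitly,
\[
V=\begin{pmatrix}(\gamma_1^--\eta)(\gamma_4^-+\eta)+c^2\xi^2&2c\eta\xi\\
-2c\eta\xi&(\gamma_1^-+\eta)(\gamma_4^--\eta)+c^2\xi^2\end{pmatrix},
\]
\[
W=\begin{pmatrix}(\gamma_1^++\xi)(\gamma_4^+-\xi)+c^2\eta^2&2c\eta\xi\\
-2c\eta\xi&(\gamma_1^+-\xi)(\gamma_4^++\xi)+c^2\eta^2\end{pmatrix}.
\]
A change of sign of $\xi$ transposes $V$, and so it transposes $S$. A change of sign of $\eta$ transposes $W$, and so it transposes $\tilde S$.

Let $Q$ and $\tilde Q$ be the traceless parts of $KM$ and $MK$. By (\ref{KM}),
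\begin{equation}
Q=\tfrac12J(S+S^T),\qquad \tilde Q=\tfrac12(\tilde S+\tilde S^T)J.
\label{Q}
\end{equation}
Thus $Q$ is even in $\xi$ and is a polynomial in $\eta$ alone. Likewise $\tilde Q$ is a polynomial in $\xi$ alone. Since $M(KM)=(MK)M$ and $\tr KM=\tr MK$,
\begin{equation}
M(\eta,\xi)Q(\eta)=\tilde Q(\xi)M(\eta,\xi).
\label{MQ}
\end{equation}
Used at $\eta$ and at $-\eta$, this identity gives
\begin{equation}
Q(\eta)G(\eta)=G(\eta)Q(-\eta),\quad \eta\in L.
\label{QG}
\end{equation}

It remains to find the degree and the eigenvalues of $Q$. As for $M$, we have $K=s^2\eta\xi J+O(\eta)$, whence $Q=-s^4\eta^4J+O(\eta^3)$. Next,
\[
\tr KM=\tr(WJV)=2c\eta\xi(\tr V+\tr W)=4c\hat\gamma\eta\xi,\qquad
\hat\gamma=\gamma_1^+\gamma_4^++\gamma_1^-\gamma_4^--s^2k_0^2.
\]
Hence $f=-\det Q=\frac14(\tr KM)^2-\det KM$ is the even polynomial of degree 8
\begin{equation}
f(\eta)=4c^2\hat\gamma^2\eta^2\xi^2-\delta(\eta)\delta(-\eta)\hat\delta(\xi)\hat\delta(-\xi).
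\label{f}
\end{equation}
The branch polynomial of \ct{ant}, given there by its coefficients, is $4f$. We have proved the following result.

\medskip
{\sl Theorem 3.1. The matrix $Q(\eta)$ in (\ref{Q}) is a traceless polynomial matrix with leading term $-s^4\eta^4J$ and eigenvalues $\pm\sqrt{f(\eta)}$. It satisfies (\ref{MQ}) and (\ref{QG}).}

\section{Scalar RHP on a torus}

In this section we assume, as is done in \ct{ant}, that the eight zeros of $f$ are simple and nonreal.

\subsection{Statement of the problem}

We first choose a convenient basis. The matrix $Q$ does not vanish on $L$. Nor does it vanish at the zeros of $\det Q$, because they are simple. Its eigendirections at all these points, together with those of $J$, form two smooth curves and a finite set in the sphere of directions in $\C^2$. Take any other direction for the first vector of a constant basis. Until the end of this section $\Phi$, $G$ and $Q$ are written in that basis. Relations (\ref{G}) and (\ref{QG}) are unchanged, and
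\[
Q=\begin{pmatrix}l&m\\ n&-l\end{pmatrix},\qquad f=l^2+mn,
\]
where the polynomial $n$ has degree 4, no real zeros, and no zeros in common with $f$.

Put $t=\eta^2$. Then $f$ is a quartic in $t$ with simple zeros, none of them on the ray $t\ge0$. The compact Riemann surface $\mathfrak T$ of the points $(t,w)$ with $w^2=f$ is a torus. Over the ray $0\le t\le\infty$ lie two disjoint smooth arcs $\Gamma_\pm$. We orient them from $t=0$ to their terminal points $e_\pm$ over $t=\infty$, and write $\Gamma=\Gamma_+\cup\Gamma_-$. The points of $\mathfrak T\setminus\Gamma$ are the pairs $(\eta,w)$ with $\eta\in\C^+$. For $\eta>0$, the pairs $(\eta,w)$ and $(-\eta,w)$ face each other on the left and right banks of $\Gamma$.

The row $(1,h)$, where
\[
h(\eta,w)=\frac{w-l}{n}=\frac{m}{w+l},
\]
is a left eigenvector of $Q(\eta)$ with eigenvalue $w$. Let $n$ have $\rho$ zeros in $\C^+$. Over each of them $h$ is regular at $w=l$, and has a pole of the same multiplicity as the zero at $w=-l$. Denote these poles, repeated according to multiplicity, by $b_1,\dots,b_\rho$.

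Put $\Psi=(\eta^2-\eta_0^2)\Phi$. RHP 1 requires that $\Psi$ be analytic in $\C^+$, H\"older-continuous up to $L$ and $o(\eta^2)$ at infinity, and that it satisfy (\ref{rhp}). We replace $\Psi$ by the scalar function
\[
g(\eta,w)=\Psi_1(\eta)+h(\eta,w)\Psi_2(\eta).
\]
The inverse of this substitution is
\begin{equation}
\Psi(\eta)=\frac1{2w}\left\{\begin{pmatrix}l+w\\ n\end{pmatrix}g(\eta,w)
-\begin{pmatrix}l-w\\ n\end{pmatrix}g(\eta,-w)\right\}.
\label{inv}
\end{equation}

If $\Psi$ is analytic, then the poles of $g$, counted with multiplicity, are among the $b_j$. Conversely, if $g$ has only such poles, then $ng$ and $(l+w)g$ are analytic, because $nh$ and $(l+w)h$ are. The components of (\ref{inv}) are the parts of these two functions that are odd in $w$, divided by $w$. They are therefore analytic in $\eta$, including at the branch points, where $w$ is a local coordinate.

On $L$ and at infinity the two values $h(\eta,\pm w)$ are finite and distinct. Hence the conditions of continuity and growth are the same for $g$ as for $\Psi$.

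Finally, let $\eta\in L$. By (\ref{QG}), the row $(1,h(\eta,w))G(\eta)$ is a left eigenvector of $Q(-\eta)$ for the simple eigenvalue $w$. Thus
\begin{equation}
(1,h(\eta,w))\,G(\eta)=\lambda(\eta,w)\,(1,h(-\eta,w)),\qquad \lambda=G_{11}+hG_{21}.
\label{lambda}
\end{equation}
Condition (\ref{rhp}) therefore says that $g(\eta,w)=\lambda(\eta,w)g(-\eta,w)$ for both signs of $w$. It is enough to impose it for $\eta>0$, by (\ref{G}). We arrive at the following statement.

\medskip
{\sl Theorem 4.1. Formula (\ref{inv}) gives a linear one-to-one correspondence between the solutions of RHP 1 and those of the following scalar RHP.

Find a function $g$ meromorphic on $\mathfrak T\setminus\Gamma$, with poles among $b_1,\dots,b_\rho$, which is H\"older-continuous up to the banks of $\Gamma$ away from $e_\pm$, is $o(t)$ at $e_\pm$, and satisfies $g_{\rm left}=\lambda g_{\rm right}$ on $\Gamma$.}

\subsection{Index of the scalar problem}

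By (\ref{G}), $\lambda=1$ at the initial points of the arcs and $\lambda=-1$ at $e_\pm$. On each closed arc $\lambda$ does not vanish and is H\"older-continuous with exponent $1/2$. Choose the continuous branch of $\log\lambda$ that is zero at the initial points. Then
\[
\log\lambda(e_\pm)=(2\nu_\pm-1)\pi i
\]
with integers $\nu_\pm$.

The matrix with rows $(1,h(\eta,\pm w))$ has determinant $-2w/n(\eta)$. Taking determinants in (\ref{lambda}), we find
\[
\lambda(\eta,w)\lambda(\eta,-w)=\frac{\delta(-\eta)n(-\eta)}{\delta(\eta)n(\eta)}.
\]
Over $0<\eta<\infty$ the argument of the left side increases by $2\pi(\nu_++\nu_--1)$. That of the right side increases by $-[\delta]-[n]=2\pi\kappa-2\pi(\rho-2)$. Hence
\begin{equation}
\nu_++\nu_-+\rho=\kappa+3.
\label{count}
\end{equation}

\subsection{Solution to the vector RHP}

The integral $u=\int dt/w$, taken from a branch point, identifies $\mathfrak T$ with the $u$-plane modulo a lattice. The interchange of sheets becomes $u\to-u$. Let $\sigma$, $\zeta=\sigma'/\sigma$ and $\wp=-\zeta'$ be the Weierstrass functions of this lattice \ct{ww}. The function $\sigma$ is entire, and its only zeros are simple ones at the lattice points. For each period $\omega$ there are constants $a_\omega$ and $c_\omega\ne0$ such that
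\begin{equation}
\sigma(u+\omega)=c_\omega e^{a_\omega u}\sigma(u),\qquad \zeta(u+\omega)=\zeta(u)+a_\omega.
\label{per}
\end{equation}

Fix in the $u$-plane one copy of each arc $\Gamma_\pm$, with its terminal point $e_\pm$, and one copy of each $b_j$. Define
\begin{equation}
\chi(u)=\frac{e^{\psi(u)}}{\sigma(u-e_+)^{\nu_+}\sigma(u-e_-)^{\nu_-}\prod_{j=1}^\rho\sigma(u-b_j)},\quad
\psi(u)=\frac1{2\pi i}\int_\Gamma\log\lambda(v)\,\zeta(v-u)\,dv,
\label{chi}
\end{equation}
and define the point $z$ by
\begin{equation}
(\kappa+3)z=\nu_+e_++\nu_-e_-+\sum_{j=1}^\rho b_j-\frac1{2\pi i}\int_\Gamma\log\lambda(v)\,dv.
\label{z}
\end{equation}
The product $\chi(u)\sigma(u-z)^{\kappa+3}$ is doubly periodic. Indeed, when $u$ is increased by $\omega$, the factors $c_\omega e^{a_\omega u}$ from (\ref{per}) cancel by (\ref{count}), and the remaining exponentials cancel by (\ref{z}).

Near each arc $\psi$ differs from an ordinary Cauchy integral by an analytic function. The Sokhotski--Plemelj formulas and the behavior of Cauchy integrals at end points \ct{mus} give three facts:
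\begin{itemize}
\item $\psi$ has H\"older-continuous boundary values, and $\psi_{\rm left}-\psi_{\rm right}=\log\lambda$;
\item $\psi$ is H\"older-continuous up to the initial points, where the density vanishes;
\item $\psi=(\nu_\pm-\frac12)\log(u-e_\pm)+O(1)$ at $e_\pm$.
\end{itemize}
Thus, modulo periods, $\chi$ satisfies the boundary condition of the scalar RHP, has the poles $b_j$, and grows exactly as $|u-e_\pm|^{-1/2}$, that is, as $|t|^{1/2}$, at $e_\pm$. Elsewhere, the banks included, it is finite and nonzero.

Let $g$ solve the scalar RHP. Then $g/\chi$ has no jump and no poles off the arcs. It is bounded at their initial points and is $o(|u-e_\pm|^{-1/2})$ at their terminal points. It is therefore entire. Conversely, any doubly periodic product of $\chi$ and an entire function solves the scalar RHP.

So $g$ is a solution if and only if $g/\{\chi(u)\sigma(u-z)^{\kappa+3}\}$ is an elliptic function whose only possible pole is $z$, of order at most $\kappa+3$. Such functions have the basis $1,\wp(u-z),\dots,\wp^{(\kappa+1)}(u-z)$. This proves the closed form together with the number of constants.

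\medskip
{\sl Theorem 4.2. Let (\ref{reg}) hold, and let the zeros of $f$ be simple and nonreal. Then the general solution of RHP 1, in the basis of section 4.1, is
\begin{equation}
\Phi(\eta)=\frac1{2w(\eta^2-\eta_0^2)}\left\{\begin{pmatrix}l+w\\ n\end{pmatrix}g(u)
-\begin{pmatrix}l-w\\ n\end{pmatrix}g(-u)\right\},
\label{sol}
\end{equation}
where $u$ corresponds to the point $(\eta^2,w)$ of $\mathfrak T$,
\[
g(u)=\chi(u)\,\sigma(u-z)^{\kappa+3}\Bigl\{C_0+\sum_{j=1}^{\kappa+2}C_j\wp^{(j-1)}(u-z)\Bigr\},
\]
and $\chi$ and $z$ are given by (\ref{chi}) and (\ref{z}). The $\kappa+3$ constants $C_j$ are arbitrary, and different sets of constants give different solutions.}

\section{Degenerate cases}

We now drop the assumption on the zeros of $f$ and keep only (\ref{reg}). Section 4 is not used here.

\subsection{Partial indices}

We need the following form of the Wiener--Hopf existence theorem. It is Theorem 3.2 of the preprint version of \ct{ehr}, carried from the circle to the line.

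{\sl If a nonsingular $2\times2$ matrix $G$ is H\"older-continuous on $L\cup\{\infty\}$ and $G(\eta)G(-\eta)=I$, then
\[
G(\eta)=Y(\eta)\diag\Bigl\{\epsilon_j\Bigl(\frac{\eta+i}{\eta-i}\Bigr)^{d_j}\Bigr\}Y(-\eta)^{-1}
\]
for some signs $\epsilon_1,\epsilon_2$ and integers $d_1\le d_2$, where $Y$ and $Y^{-1}$ are analytic in $\C^+$ and H\"older-continuous in its closure, infinity included.}

The theorem gives no bound for the $d_j$. In our case $G(\infty)=-I$ gives $\epsilon_j=-1$, and then $G(0)=I$ shows that the $d_j$ are odd. Hence
\begin{equation}
G(\eta)=X(\eta)X(-\eta)^{-1},\quad X(\eta)=Y(\eta)\diag\{(\eta+i)^{d_j}\},\quad d_1+d_2=-2\kappa.
\label{X}
\end{equation}

Let $\Psi$ be analytic in $\C^+$, continuous up to $L$ and of polynomial growth. It satisfies (\ref{rhp}) if and only if $X^{-1}\Psi$ is even on $L$. By the Liouville theorem this means that
\begin{equation}
\Psi(\eta)=X(\eta)\bigl(p_1(\eta^2),p_2(\eta^2)\bigr)^T
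\label{gen}
\end{equation}
with polynomials $p_j$. The order of growth of this vector is the largest of the numbers $d_j+2\deg p_j$ with $p_j\ne0$.

The solutions of RHP 1 are therefore the vectors $\Psi/(\eta^2-\eta_0^2)$ with $d_j+2\deg p_j\le1$. If $d_2\le3$, they form a space of dimension
\[
\frac{3-d_1}2+\frac{3-d_2}2=\kappa+3.
\]
For example, at normal incidence $G$ is diagonal with entries $(\gamma+\eta)/(\gamma-\eta)$, $\gamma=\gamma_1^-,\gamma_4^-$. Then $X$ may be taken diagonal, with the entry $\gamma+\eta$ if $\I\gamma>0$ and $(\gamma-\eta)^{-1}$ if $\I\gamma<0$, and (\ref{gen}) is explicit.

It remains to exclude the possibility $d_2\ge5$. Suppose that it occurs. Then $d_1=-2\kappa-d_2\le-3$. Let $X_1$ be the first column of $X$. By (\ref{QG}), the vector $QX_1$ satisfies (\ref{rhp}), and its order of growth is at most $d_1+4<d_2$. In its representation (\ref{gen}) we must have $p_2=0$, so that
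\begin{equation}
Q(\eta)X_1(\eta)=p(\eta^2)X_1(\eta)
\label{eig}
\end{equation}
for a polynomial $p$. It follows that $f(\eta)=p(\eta^2)^2$. This is already a contradiction unless $f$ is a perfect square.

\subsection{The case of a perfect square}

We continue to suppose that $d_2\ge5$. We shall find a divisor of $\det M$ whose argument increases by at least $5\pi$ along $L$, and then show that this is impossible.

The polynomial matrix $Q(\eta)-p(\eta^2)I$ has rank one. Its kernel is spanned by a polynomial vector $v(\eta)$ with coprime components, and $v$ is the first column of a polynomial matrix $U(\eta)$ with determinant 1. Choose $\tilde v(\xi)$ and $\tilde U(\xi)$ in the same way for $\tilde Q(\xi)-p(k_0^2-\xi^2)I$. By (\ref{MQ}), the matrix $\tilde U^{-1}MU$ is upper triangular. Its diagonal entries $\mu_1,\mu_2$ are polynomials in $\eta$ and $\xi$, and
\begin{equation}
Mv=\mu_1\tilde v,\qquad \mu_1\mu_2=\det M=s^4(\eta-\eta_1)(\eta-\eta_2)(\xi+\hat\eta_1)(\xi+\hat\eta_2).
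\label{mu}
\end{equation}

By (\ref{eig}), $X_1=\tau v$ with a scalar function $\tau$. This function is analytic in $\C^+$, continuous and nonzero in $\C^+\cup L$, and $\tau\sim C\eta^d$ at infinity, where $C\ne0$ and $d=d_1-\deg v\le d_1$. Thus $[\tau]=-\pi d$.

The vector $MX_1=\tau\mu_1\tilde v(\xi)$ is even on $L$, and hence so is $\tau\mu_1$. By (\ref{mu}), $\mu_2$ is then the product of $\tau\delta$ and an even function. Regarding $\mu_2$ as a function on $L$ and using (\ref{kappa}) and (\ref{X}), we obtain
\begin{equation}
[\mu_2]=-\pi(d+2\kappa)\ge\pi d_2\ge5\pi,\qquad
\lim_{\eta\to\infty}\left|\frac{\mu_2(\eta)}{\mu_2(-\eta)}\right|=1.
\label{five}
\end{equation}

To estimate $[\mu_2]$ from above, put $\eta=k_0\sin\theta$ and $\xi=k_0\cos\theta$. Up to orientation, $L$ is the image of the curve
\[
\theta=\varphi(y)+iy,\quad -\infty<y<\infty,\qquad
\varphi(y)=-\arctan\bigl(\cot(\arg k_0)\tanh y\bigr).
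\]
The function $\varphi$ is odd and monotone, and $|\varphi|<\pi/2$.

Each of the four linear factors in (\ref{mu}) is a constant times a product of two sines of the form $\sin\frac12(\theta'-\theta)$. The functions $\mu_1,\mu_2$ are Laurent polynomials in $e^{i\theta}$. Consequently, for some $r\le4$ and some real $\alpha$,
\[
\mu_2={\rm const}\cdot e^{i\alpha\theta}\,\Pi\,\prod_{j=1}^r\sin\frac{\theta_j-\theta}2,
\]
where $\Pi$ is a product of at most $4-r$ whole linear factors. Clearly $|[\Pi]|\le(4-r)\pi$ and $|\Pi(\eta)/\Pi(-\eta)|\to1$.

Put $y_j=\I\theta_j$. As $y\to+\infty$, the ratio of the values of $|\mu_2|$ at $y$ and $-y$ is asymptotic to $\exp(-2\alpha y-\sum y_j)$. So (\ref{five}) gives $\alpha=0$ and $\sum y_j=0$.

By (\ref{reg}) we may shift each $\theta_j$ by a multiple of $2\pi$ so that $0<\R\theta_j-\varphi(y_j)<2\pi$. Then the point $q=\theta_j-\theta$ crosses the real axis once, inside $(0,2\pi)$. In the plane cut along the rest of the real axis, the branch of $\arg\sin\frac12q$ that vanishes at $q=\pi$ equals $\pm\frac12(\pi-\R q)+o(1)$ as $\I q\to\pm\infty$. Since $\varphi$ is odd, the argument of the $j$th sine increases along the curve by $\R\theta_j-\pi$. This differs from $\varphi(y_j)$ by less than $\pi$. Therefore
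\[
|[\mu_2]|\le(4-r)\pi+r\pi+\Bigl|\sum_{j=1}^r\varphi(y_j)\Bigr|.
\]

If at most two of the numbers $\varphi(y_j)$ are positive, their sum is less than $\pi$. Otherwise, as $r\le4$ and $\sum y_j=0$, exactly three are positive, and the fourth $y_j$ has the opposite sign and the largest modulus. Its term offsets one of the other three, and the sum is again less than $\pi$. The same argument applies to $-\varphi$. Hence $|[\mu_2]|<5\pi$, contrary to (\ref{five}).

Thus $d_2\le3$ for all parameters. Together with (\ref{kappa}) and the substitution that defines RHP 2, this proves Theorem 5.1 of \ct{ant} with no condition on the branch points.

\medskip
{\sl Theorem 5.1. Let the coefficients $G$ and $\hat G$ of RHPs 1 and 2 be defined on $L$ in the sense of (\ref{reg}), and let $2\kappa$ and $2\hat\kappa$ be the indices of their determinants. For the zeros in (\ref{delta}), let $\kappa_j$ be 1 or 0 according as $\eta_j$ lies below or above $L$, and define $\hat\kappa_j$ likewise from $\hat\eta_j$. Then

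(i) $\kappa=\kappa_1+\kappa_2-1$ and $\hat\kappa=\hat\kappa_1+\hat\kappa_2-1$;

(ii) both problems have nontrivial solutions, and their solution spaces have dimensions exactly $\kappa+3$ and $\hat\kappa+3$.}

\section*{Conclusions}

The closed-form solution of the vector RHPs for the right-angled concave wedge rests on two facts. The product structure $M=NP$ yields the intertwining matrix $Q$ by transposition. The substitution $t=\eta^2$ turns the boundary and symmetry conditions together into one scalar jump condition on a torus. The Jacobi inversion problem is replaced by the linear equation (\ref{z}), and the three values of $\kappa$ are treated at once. The number $\kappa+3$ appears as the dimension of a space of elliptic functions, so no side conditions have to be solved or shown to be independent.

When $f$ has multiple or real zeros, the number of constants is the same. In that case, as in \ct{ant}, explicit formulas have been given only for normal incidence.

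The Sommerfeld representation of the field in section 6 of \ct{ant} takes the solution of RHP 1 as its input, and (\ref{sol}) can be inserted there after returning to the original basis. The number of compatibility conditions between the two RHPs is stated in \ct{ant} as a conjecture, separately from the theorem, and has not been considered here.

\vspace{.1in}

\centerline{\Large\bf References}

\begin{enumerate}

\item\label{mal} G. D. Maliuzhinets, Excitation, reflection and emission of surface waves from a wedge with given face impedances, {\it Sov. Phys. Dokl.} {\bf 3} (1958) 752--755.

\item\label{ber} J. M. L. Bernard, Diffraction at skew incidence by an anisotropic impedance wedge in electromagnetism theory: a new class of canonical cases, {\it J. Phys. A: Math. Gen.} {\bf 31} (1998) 595--613.

\item\label{lya} M. A. Lyalinov and N. Y. Zhu, Exact solution to diffraction problem by wedges with a class of anisotropic impedance faces: oblique incidence of a plane electromagnetic wave, {\it IEEE Trans. Antenn. Propag.} {\bf 51} (2003) 1216--1220.

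\item\label{man} G. Manara, P. Nepa, G. Pelosi and A. Vallecchi, An approximate solution for skew incidence diffraction by an interior right-angled anisotropic impedance wedge, {\it Progr. Electromagn. Res.} {\bf 45} (2004) 45--75.

\item\label{lom} G. Lombardi, Skew incidence on concave wedge with anisotropic surface impedance, {\it IEEE Antenn. Wireless Propag. Lett.} {\bf 11} (2012) 1141--1145.

\item\label{ant} Y. A. Antipov, Diffraction of an obliquely incident electromagnetic wave by an impedance right-angled concave wedge, arXiv:1304.3968 (2013).

\item\label{moi} N. G. Moiseev, Factorization of matrix functions of special form, {\it Sov. Math. Dokl.} {\bf 39} (1989) 264--267.

\item\label{antsil} Y. A. Antipov and V. V. Silvestrov, Factorization on a Riemann surface in scattering theory, {\it Quart. J. Mech. Appl. Math.} {\bf 55} (2002) 607--654.

\item\label{css} M. C. C\^amara, A. F. dos Santos and P. F. dos Santos, Matrix Riemann--Hilbert problems and factorization on Riemann surfaces, {\it J. Funct. Anal.} {\bf 255} (2008) 228--254.

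\item\label{cm} M. C. C\^amara and M. T. Malheiro, Factorization in a torus and Riemann--Hilbert problems, arXiv:1010.5460 (2010).

\item\label{zve} E. I. Zverovich, Boundary value problems in the theory of analytic functions in H\"older classes on Riemann surfaces, {\it Russian Math. Surveys} {\bf 26} (1971) 117--192.

\item\label{ehr} T. Ehrhardt, Invertibility theory for Toeplitz plus Hankel operators and singular integral operators with flip, {\it J. Funct. Anal.} {\bf 208} (2004) 64--106; preprint version arXiv:math/0002027.

\item\label{ray} S. Rayan, Co-Higgs bundles on ${\mathbb P}^1$, arXiv:1010.2526 (2010).

\item\label{ww} E. T. Whittaker and G. N. Watson, {\it A Course of Modern Analysis}, 4th ed. (Cambridge University Press, Cambridge 1927), Chapter XX.

\item\label{mus} N. I. Muskhelishvili, {\it Singular Integral Equations} (Noordhoff, Groningen 1953), Chapters 2 and 4.

\end{enumerate}

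\end{document}
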